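\documentclass[12pt,a4paper]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{tikz,tabularx,booktabs,paralist,xspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\problemdef}[3]{
\begin{center}\begin{minipage}{0.95\columnwidth}\noindent
#1\vspace{5pt}\\
\begin{tabularx}{\textwidth}{@{}lX@{}}
\textbf{Input:} & #2\\
\textbf{Question:} & #3
\end{tabularx}
\end{minipage}\end{center}}

\newcommand{\MMP}{\textsc{MinMaxPaging}\xspace}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fresh}{{\ast}}
\newcommand{\seq}{\operatorname{seq}}

\title{Apportioning the Faults:\\ The Computational Complexity of Min-Max Paging}
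\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Min-max paging, proposed by Chiplunkar, Henzinger, Kale, and V\"otsch~[SODA 2023], is a fair variant of paging. A sequence of requests has to be served with a cache of size~$k$ so that the largest number of faults on a single page is minimum. They left open whether the offline problem is efficiently solvable or NP-hard.

We show that it is NP-hard and determine its approximability. For every fixed $k\ge2$, the best ratio achievable in polynomial time is exactly~$k$, unless $\mathrm{P}=\mathrm{NP}$. By adapting a bin packing reduction that Froese, Kunz, and Zschoche devised for temporal graphs, we prove W[1]-hardness with respect to the number of pages, already for~$k=2$. We also classify the problem for every combination of three parameters: the number of pages, the cache size, and the number of faults per page.
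\end{abstract}

\section{Introduction}

Paging is one of the oldest problems in the theory of algorithms. If all requests are known in advance, then Belady's rule of evicting the page that is needed furthest in the future minimizes the total number of faults~\cite{Bel66}. The total, however, says nothing about who suffers the faults. When pages stand for network connections or for the content of different customers, it matters that none of them is evicted over and over again.

This paper is about \emph{min-max paging}, which Chiplunkar et al.~\cite{CHKV23} introduced to capture this concern. Let $\sigma=\sigma_1\cdots\sigma_\tau$ be a sequence of requests to a set~$P$ of $n$ pages. A \emph{schedule} for cache size~$k$ is a sequence $C_0,\ldots,C_\tau\subseteq P$ with $C_0=\emptyset$ such that $\sigma_t\in C_t$ and $|C_t|\le k$ for all~$t\ge1$. A page~$p$ has a \emph{fault} at time~$t$ if $p\in C_t\setminus C_{t-1}$. The \emph{cost} of a schedule is the largest number of faults of any page, and $\OPT_k(\sigma)$ is the minimum cost.

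\problemdef{\MMP}
{A request sequence $\sigma$ and positive integers $k$ and $b$.}
{Is $\OPT_k(\sigma)\le b$?}

\noindent
Throughout, each symbol~$\fresh$ stands for a new page that is requested only once. For an example, let $k=2$ and
\[
\sigma= p\;\; q_1\,\fresh\, q_1\;\; q_2\,\fresh\, q_2\;\; p\;\; q_3\,\fresh\, q_3\;\; q_4\,\fresh\, q_4\;\; p .
\]
Minimizing the total number of faults forces three faults on~$p$. Holding $p$ in the cache throughout causes more faults in total, but at most two on each page.

Chiplunkar et al.~\cite{CHKV23} analyzed the online problem. For the offline problem, they point out in their introduction that neither an efficient algorithm nor an NP-hardness proof is known. To the best of our knowledge, this has not changed since. We resolve the question, and then examine the two usual ways around NP-hardness: parameterized algorithms and approximation.

\paragraph{Related Work.}
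Chiplunkar et al.~\cite{CHKV23} gave a deterministic online algorithm with competitive ratio $O(k\log k\log n)$, a randomized one with ratio $O(\log^2 n\log k)$, and lower bounds of $\Omega(k\log n/\log k)$ and $\Omega(\log n)$, respectively. These lower bounds exploit that the future is unknown and do not bear on offline computation. Their deterministic algorithm rounds a fractional solution at the loss of a factor~$k$, which yields an offline $k$-approximation.

Offline paging stays polynomial-time solvable if pages have different fault costs~\cite{CKPV91}. With different page sizes it becomes strongly NP-hard~\cite{CWMX12,FS17} but has a $4$-approximation~\cite{BBFNS01}. Hardness is also known for two other models of fairness. One reserves parts of the cache for different users~\cite{IPSVW22}. The other bounds the faults of each of several request sequences that share a cache and are delayed by their faults~\cite{LS12}. Neither feature is present in \MMP.

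Our starting point is the work of Froese, Kunz, and Zschoche~\cite{FKZ22} on network untangling~\cite{RTG21}, where the edges of a temporal graph have to be covered with a bounded number of activity intervals per vertex. They proved W[1]-hardness for the number of vertices by a reduction from \textsc{Unary Bin Packing}. Bins become vertices and items become blocks of time. The budgets are so tight that the intervals must tile the time axis, and the intervals are staggered so that the choice of a bin persists throughout a block. A bound on the faults of a page is also a budget of time intervals, and we carry their idea over to paging. Storing a choice in the offset of a chain of equally long intervals also appears in a scheduling reduction by Heeger and Molter~\cite{HM24}.

\paragraph{Our Contributions.}
Table~\ref{tab:results} lists our results. We have two main theorems. First, \MMP is NP-hard, and W[1]-hard for the parameter~$n$, for every fixed $k\ge2$ (Theorem~\ref{thm:w1}). This is where we use the idea of~\cite{FKZ22}. The reduction also shows that the exponent of a simple $\tau^{O(n)}$-time dynamic program is optimal up to a constant factor under the Exponential Time Hypothesis\footnote{The ETH~\cite{IP01} asserts that, for some $c>0$, no algorithm solves \textsc{3-SAT} on $N$ variables in $O(2^{cN})$ time.} (ETH) (Corollary~\ref{cor:eth}). Second, for every fixed $k\ge2$, it is NP-hard to approximate the optimum within a factor of $k-\eps$ (Theorem~\ref{thm:apx}). Hence, threshold rounding is optimal, and no constant ratio is possible when $k$ is part of the input. The proof uses a separate construction, based on \textsc{Label Cover} and a moving-knife argument.

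Three further results complete the picture. For fixed $k$ and~$b$, the problem is in~P if $k=1$ or $b\le2$, and NP-complete in all other cases (Theorem~\ref{thm:dichotomy}). It is in FPT for $n+b$ (Theorem~\ref{thm:dp}), and it has an approximation scheme whose running time is fixed-parameter tractable in~$n$ (Theorem~\ref{thm:scheme}). Since we may assume $k\le n$, this covers all combinations of the parameters $n$, $k$, and~$b$.

\begin{table}[t]
\centering
\caption{The complexity of \MMP with $n$ pages, cache size~$k$, and at most $b$ faults per page.}
\label{tab:results}
\smallskip
\begin{tabular}{lll}
\toprule
Setting & Result & Theorem\\
\midrule
fixed $k$, $b$ with $k=1$ or $b\le 2$ & P & \ref{thm:dichotomy}\\
fixed $k\ge2$, $b\ge3$ & NP-complete & \ref{thm:dichotomy}\\
parameter $n+b$ & FPT & \ref{thm:dp}\\
parameter $n$, fixed $k\ge2$ & W[1]-hard, XP & \ref{thm:w1}, \ref{thm:dp}\\
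\midrule
approximation, parameter $n$ & ratio $1+\eps$ in FPT time & \ref{thm:scheme}\\
approximation, fixed $k\ge2$ & ratio $k$ in P, ratio $k-\eps$ NP-hard & \ref{thm:apx}\\
\bottomrule
\end{tabular}
\end{table}

\section{Preliminaries}

We write $[a]$ for $\{1,\ldots,a\}$. Every page is requested at least once, so $n\le\tau$. No page has more than $\tau$ faults, so we assume $b\le\tau$.

\paragraph*{Gaps.}
Let $r(p)$ be the number of requests to the page~$p$. Two consecutive requests to~$p$, at times $s<t$, form a \emph{gap} of~$p$, which \emph{contains} the time steps $s+1,\ldots,t-1$. A set~$K$ of gaps is \emph{$k$-feasible} if every time step is contained in at most $k-1$ gaps of~$K$. Gaps in~$K$ are \emph{kept}, and the others are \emph{dropped}. We let
\[
f_K(p)\coloneqq r(p)-(\text{number of kept gaps of }p)=1+(\text{number of dropped gaps of }p).
\]
The following view of paging is standard.

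\begin{observation}\label{obs:gaps}
$\OPT_k(\sigma)$ is the minimum of $\max_{p\in P}f_K(p)$ over all $k$-feasible sets~$K$. It is attained by a schedule in which pages enter the cache only when they are requested.
\end{observation}
\begin{proof}
Given a schedule, keep the gaps during which the page never leaves the cache. The kept gaps containing~$t$ belong to distinct pages of $C_t\setminus\{\sigma_t\}$, so they number at most $k-1$. Every page has a fault no later than its first request and another one for each dropped gap.

Given~$K$, let $C_t$ consist of $\sigma_t$ and the pages with a kept gap containing~$t$. A page then enters the cache only at its first request or at the request that ends a dropped gap.
\end{proof}

In~\cite{CHKV23}, a page is evicted only when the cache overflows. This does not affect the optimum: one can follow the schedule above with a cache that is a superset of~$C_t$, evicting a page outside~$C_t$ at each overflow, and this creates no new faults.

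\paragraph*{Parameterized Complexity.}
A problem with parameter~$\kappa$ is in FPT if instances~$I$ can be decided in $g(\kappa)\cdot|I|^{O(1)}$ time for a computable function~$g$, and in XP if $|I|^{g(\kappa)}$ time suffices. A W[1]-hard problem is not in FPT unless $\mathrm{FPT}=\mathrm{W[1]}$. See~\cite{DF13} for background.

\section{First Results}

In this section, we treat all parameterizations that involve~$b$. We begin with a lemma that lets us prove exact hardness results for $k=2$ only.

\begin{lemma}\label{lem:lift}
From $(\sigma,k,b)$ one can compute in polynomial time an equivalent instance $(\sigma',k+1,b)$ with one additional page.
\end{lemma}
\begin{proof}
Let $h$ be a new page, and replace each request~$\sigma_t$ by the block $(\sigma_t\,h)^{b+1}$. A schedule for~$\sigma$ of cost at most~$b$ yields one for~$\sigma'$ by holding $h$ permanently in the additional slot.

Conversely, take a schedule for~$\sigma'$ of cost at most~$b$. In the $t$-th block, $h$ is in the cache at one of the requests to~$\sigma_t$, as otherwise it would have $b+1$ faults. Let $C_t$ be the cache at this moment, without~$h$. This is a schedule for~$\sigma$ with cache size~$k$. A page in $C_t\setminus C_{t-1}$ has a fault of the given schedule between the two corresponding moments, so the cost is at most~$b$.
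\end{proof}

Counting the faults of every page puts \MMP in FPT for $n+b$ and in XP for~$n$.

\begin{theorem}\label{thm:dp}
\MMP is solvable in $4^n(b+1)^n\tau^{O(1)}$ time. If $b\le2$, then it is solvable in $(4n+2)^k\tau^{O(1)}$ time.
\end{theorem}
\begin{proof}
For $t=0,\ldots,\tau$, we compute all reachable states. A state consists of $C_t$ and, for each page, its number of faults so far, which must be at most~$b$. There are at most $2^n(b+1)^n$ states per time step, and each has at most $2^n$ successors.

Now let $b\le2$. By Observation~\ref{obs:gaps}, we may load pages only on request, so a state has at most $2^k$ successors. We may also forbid evicting a page that already has $b$ faults and is requested again. Consider a page outside~$C_t$ that is requested after time~$t$. It has at most one fault so far, namely one if it was requested before and none otherwise. Thus, its counter is determined by~$\sigma$ and~$t$. The counters of the other pages outside~$C_t$ are never needed again. It therefore suffices to store $C_t$ with a counter in $\{1,2\}$ for each of its pages, which leaves at most $(2n+1)^k$ states per time step.
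\end{proof}

A third fault changes the situation. It allows a page to leave the cache for a long time and to carry one bit of information to a distant part of the sequence.

\begin{theorem}\label{thm:dichotomy}
Let $k$ and $b$ be fixed. Then \MMP is in~P if $k=1$ or $b\le2$, and it is NP-complete otherwise.
\end{theorem}
\begin{proof}
For $k=1$, there is only one schedule, and Theorem~\ref{thm:dp} covers $b\le2$. Membership in NP is clear. By Lemma~\ref{lem:lift}, it remains to show hardness for $k=2$ and $b\ge3$. Here, a set of gaps is feasible if and only if its gaps are pairwise disjoint.

Satisfiability is NP-hard for CNF formulas with two or three literals per clause and at most three occurrences per variable~\cite{Tov84}. After eliminating pure literals and flipping signs, each variable has exactly one negative and one or two positive occurrences. We create a \emph{wire page} for each occurrence and a \emph{clause page} for each clause, and use three kinds of subsequences.
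\begin{compactitem}
\item For a variable whose negative occurrence has the wire page~$w_0$ and whose positive occurrences have the wire pages $w_1,w_2$, we use $w_0\; w_1\,\fresh\,w_1\; w_2\,\fresh\,w_2\; w_0$. We omit $w_2\,\fresh\,w_2$ if there is only one positive occurrence.
\item For a clause with page~$c$ and wire pages $w,w',w''$, we use $c\; w\,\fresh\,w\; c\; w'\,\fresh\,w'\; c\; w''\,\fresh\,w''\; c$. We omit the final $w''\,\fresh\,w''\;c$ if there are only two literals.
\item A \emph{barrier} is $h\,(\fresh\,h)^b$, with a new page~$h$ for each barrier.
\end{compactitem}
The sequence~$\sigma$ lists all variable subsequences, a barrier, and all clause subsequences. So far, each wire or clause page has at most $4\le b+1$ requests. While one of them has fewer than $b+1$ requests, we append a barrier and a request to that page. Now all pages other than the~$\fresh$'s have exactly $b+1$ requests. The instance is therefore a yes-instance if and only if one can keep pairwise disjoint gaps including one of each of these pages.

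Assume that this is possible. A gap containing a barrier is dropped, since it contains the kept gap of that barrier. Hence, each wire page keeps its gap in the variable subsequence or its gap in the clause subsequence. Set a variable to false if and only if the gap of its page~$w_0$ in the variable subsequence is kept. Since this gap contains those of $w_1$ and~$w_2$, every wire page that keeps its gap in the variable subsequence belongs to a true literal. Each clause page keeps a gap in its clause subsequence. The wire page inside that gap must keep its gap in the variable subsequence, so the clause is satisfied.

Conversely, take a satisfying assignment. For true occurrences, keep the gap in the variable subsequence, and for false occurrences, the gap in the clause subsequence. For each clause page, keep a gap around a true occurrence, and keep one gap in each barrier. These gaps are pairwise disjoint.
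\end{proof}

\section{Parameterizing \MMP by $n$}

The reduction above needs many pages. We now show that few pages and a single spare cache slot are enough to make the problem hard.

\begin{theorem}\label{thm:w1}
For every fixed $k\ge2$, \MMP is NP-hard and W[1]-hard with respect to~$n$.
\end{theorem}

An instance of \textsc{Unary Bin Packing} consists of item sizes $s_1,\ldots,s_m$, a number~$\beta$ of bins, and a capacity~$B$, all in unary. The question is whether the items can be assigned to the bins so that each bin has load at most~$B$. The problem is NP-hard~\cite{GJ79} and W[1]-hard with respect to~$\beta$~\cite{JKMS13}.

Following the plan of~\cite{FKZ22}, we use a page for each bin and a block of time for each item, and we choose $b$ so that the kept gaps must tile the time axis. Their reduction enforces a persistent choice through two staggered families of intervals that run in parallel. With $k=2$, we can keep only one gap at a time. We therefore stagger the bin pages against each other, so that a tiling cannot pass from one of them to another. An extra page, the \emph{ruler}, has gaps of length one that compensate for the offsets between blocks.

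\begin{figure}[t]
\centering
\begin{tikzpicture}[xscale=0.8,yscale=0.7]
\fill[gray!15] (3.5,-0.5) rectangle (9.5,3.5);
\node at (6.5,3.9) {\footnotesize core};
\node at (-1,0) {$\rho$};
\node at (-1,1) {$u_1$};
\node at (-1,2) {$u_2$};
\node at (-1,3) {$u_3$};
\foreach \x in {0,...,15} {\node at (\x,-0.9) {\footnotesize $\x$};}
\foreach \x in {0,...,14} {\draw[loosely dotted] (\x+0.5,-0.5) -- (\x+0.5,3.5);}
\foreach \x in {0,1,2,12,13,14} {\draw[line width=5pt,gray] (\x+0.15,0) -- (\x+0.85,0);}
\foreach \x in {3,6,9} {\draw[line width=5pt,gray] (\x+0.15,3) -- (\x+2.85,3);}
\foreach \x in {0,1,2,3,5,8,10,11,12,13,14,15} {\node at (\x,0) {$\bullet$};}
\foreach \x in {1,4,7,10} {\node at (\x,1) {$\bullet$};}
\foreach \x in {2,5,8,11} {\node at (\x,2) {$\bullet$};}
\foreach \x in {3,6,9,12} {\node at (\x,3) {$\bullet$};}
\end{tikzpicture}
\caption{The block of an item of size~$3$ for $\beta=3$. Dots are requests and dotted lines are separators. Keeping the gaps drawn as bars puts the item into the third bin.}
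\label{fig:block}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:w1}]
By Lemma~\ref{lem:lift}, we may assume $k=2$. Let $S\coloneqq\sum_i s_i$. If $S>\beta B$, then the answer is no. Otherwise, we add items of size one until $S=\beta B$. By adding bins together with items of size~$B$, we ensure $\beta\ge3$. By doubling all sizes and~$B$, we ensure $s_i\ge2$ for all~$i$.

\medskip\noindent\emph{Construction.}
Let $o_1\coloneqq0$ and $o_{i+1}\coloneqq o_i+\beta(s_i+2)$ for $i\in[m]$, and let
\[
b\coloneqq S+(\beta-1)m+1,\qquad q\coloneqq B+(\beta-2)m+1,\qquad \Lambda\coloneqq o_{m+1}+(\beta+1)q .
\]
We place requests at the \emph{positions} $0,\ldots,\Lambda$ (see Figure~\ref{fig:block}). The \emph{block} of item~$i$ reaches from $o_i$ to~$o_{i+1}$. Its \emph{core} is the set $\{o_i+\beta+1,\ldots,o_i+\beta s_i\}$, that is, the set of positions $o_i+j+\beta a$ with $j\in[\beta]$ and $a\in[s_i-1]$.
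\begin{compactitem}
\item The \emph{bin page} $u_j$, $j\in[\beta]$, is requested at $o_i+j+\beta a$ for all $i\in[m]$ and $a\in\{0,\ldots,s_i\}$. It is also requested at $o_{m+1}+(\beta+1)a$ for all $a\in[q]$.
\item The \emph{ruler} $\rho$ is requested at every position outside the cores, and at those core positions at which $u_2$ is requested.
\end{compactitem}
The sequence~$\sigma$ runs through the positions in increasing order and lists the pages requested at each of them, with $\rho$ first. Between the positions $x$ and $x+1$, it has one more request, called \emph{separator~$x$}, to the page $z_{x\bmod(2\beta+1)}$. This takes polynomial time and uses $3\beta+2$ pages.

Since $\beta\ge3$ and $B\le S$, we have $o_{m+1}=\beta(S+2m)\le\beta b$ and $q\le b$. Thus, $\Lambda\le(2\beta+1)b$, and each separator page has at most $b$ requests. The cores have $\beta(S-m)$ positions in total, and $\rho$ is requested at $S-m$ of them. This gives
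\begin{align*}
r(u_j)&=S+m+q=b+B,\\
r(\rho)&=\Lambda+1-\beta(S-m)+(S-m)=b+\Lambda-\beta S .
\end{align*}
By Observation~\ref{obs:gaps}, $(\sigma,2,b)$ is a yes-instance if and only if there is a set of pairwise disjoint gaps that includes
\begin{equation}\label{eq:quota}
\text{at least $B$ gaps of each $u_j$ and at least $\Lambda-\beta S$ gaps of $\rho$.}
\end{equation}

A gap of $\rho$ or of a bin page that leads from position~$x$ to position~$x'$ contains exactly $x'-x$ separators. We call this number its \emph{length}. Gaps of~$\rho$ have length at least~$1$, and gaps of bin pages have length at least~$\beta$. A gap is \emph{short} if it attains the respective bound. The short gaps of~$u_j$ are precisely those from $o_i+j+\beta(a-1)$ to $o_i+j+\beta a$ with $i\in[m]$ and $a\in[s_i]$. Moreover, no short gap of~$\rho$ starts or ends in a core. Indeed, as $\beta\ge3$, both neighbors of a core position of~$u_2$ are core positions at which $\rho$ is not requested.

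\medskip\noindent\emph{From a packing to a schedule.}
In a packing, every bin has load exactly~$B$. If item~$i$ is in bin~$j$, then we keep the $s_i$ short gaps of~$u_j$ in its block. They lead from $o_i+j$ to $o_i+j+\beta s_i$ and thus enclose the core. Each of the $\Lambda-\beta S$ separators not covered in this way lies between two positions outside the cores, and we keep the short gap of~$\rho$ containing it. Then~\eqref{eq:quota} holds.

The kept gaps form a chain from position~$0$ to position~$\Lambda$. Two successive gaps of the same page are disjoint. Where the chain changes between $\rho$ and~$u_j$, only these two pages are requested. So one gap ends at some time~$t$ and the next starts at time $t-1$ or $t+1$. The first contains only time steps before~$t$, and the second contains none of these. Gaps that are not successive have a separator between them. Hence, the kept gaps are pairwise disjoint.

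\medskip\noindent\emph{From a schedule to a packing.}
Take pairwise disjoint gaps of $\rho$ and the bin pages that satisfy~\eqref{eq:quota}. Their total length is at least
\[
(\Lambda-\beta S)\cdot1+\beta B\cdot\beta=\Lambda ,
\]
which is the number of separators. Consequently, every separator lies in exactly one of these gaps, all of them are short, and exactly $B$ of them belong to each~$u_j$.

Fix an item~$i$ and consider the kept gap containing separator $o_i+\beta$. It does not belong to~$\rho$, since it would end in the core. So it is the gap of some~$u_j$ from $o_i+j$ to $o_i+j+\beta$, and we put item~$i$ into bin~$j$. Suppose that a kept gap ends at $o_i+j+\beta a$ with $a\in[s_i-1]$. The kept gap containing the next separator starts at this position. As this is a core position, that gap does not belong to~$\rho$, and $u_j$ is the only bin page requested there. By induction, all $s_i$ short gaps of~$u_j$ in the block are kept. Since $u_j$ has exactly $B$ kept gaps, bin~$j$ has load at most~$B$.
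\end{proof}

Bringmann, D\"urr, and W\k{e}grzycki~\cite[Theorem~1.1]{BDW26} showed that, under the ETH, bin packing with a fixed number $\beta$ of bins, $m$ items, and capacity~$B$ cannot be solved in $2^{o(m)}B^{o(\beta)}$ time. For fixed~$k$, our instances have $n\in O(\beta)$ and $\tau\in(\beta B)^{O(1)}$. So the exponent in Theorem~\ref{thm:dp} has the right order.

\begin{corollary}\label{cor:eth}
Under the ETH, there is no fixed $k\ge2$ and no function~$g$ for which \MMP is solvable in $g(n)\cdot\tau^{o(n)}$ time.
\end{corollary}

The reduction depends on exact counts, and this is unavoidable. Rounding the counters as in the technique of Lampis~\cite{Lam14} gives an approximation scheme.

\begin{theorem}\label{thm:scheme}
For $\eps\in(0,1]$, a schedule of cost at most $(1+\eps)\OPT_k(\sigma)$ can be computed in $(n/\eps)^{O(n)}\tau^{O(1)}$ time.
\end{theorem}
\begin{proof}
Assume $n\ge2$, and let $H\coloneqq\lceil\log_2\tau\rceil$ and $\delta\coloneqq\eps/(2H)$. A \emph{piece} for the interval $[s,t]$ is a sequence $C_s,\ldots,C_t$ of caches that obey the conditions on a schedule. Its \emph{vector} counts the faults of each page at the times $s+1,\ldots,t$. Two pieces are \emph{similar} if they have the same first cache and the same last cache, and if for each page their counts are both zero or lie in a common interval $[(1+\delta)^a,(1+\delta)^{a+1})$ with integer~$a$. There are $(2H/\eps)^{O(n)}$ similarity classes.

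Split $[0,\tau]$ along a binary tree of height~$H$ with the leaves $[t-1,t]$. At a leaf, store all pieces. At an inner node, join the stored pieces of its two children in all ways in which they agree on the common cache, and store one result from each class that occurs. By induction, for every piece at a node of height~$h$, some stored piece has the same first and last cache and a vector that is componentwise at most $(1+\delta)^h$ times as large. As $(1+\delta)^H\le e^{\eps/2}\le1+\eps$, the best piece at the root is as required. The time bound follows from $H^{a}\le a!\,e^{H}$, applied with $a\in O(n)$.
\end{proof}

\section{Approximating \MMP}

With an unbounded number of pages, the approximability is governed by the cache size.

\begin{theorem}\label{thm:apx}
A schedule of cost at most $k\cdot\OPT_k(\sigma)$ can be computed in polynomial time. For all fixed $k\ge2$, $\eps\in(0,1)$, and $c\ge0$, no polynomial-time algorithm always finds a schedule of cost at most $(k-\eps)\OPT_k(\sigma)+c$, unless $\mathrm{P}=\mathrm{NP}$.
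\end{theorem}

The proof appears at the end of the section. The algorithm is the offline counterpart of the threshold rounding in~\cite{CHKV23}, and the new part is the lower bound. For it, we use the following consequence of the PCP theorem and parallel repetition. An instance of \textsc{Label Cover} consists of a bipartite graph $(X,Y,E)$, alphabets $\Sigma$ and~$\Gamma$, and a map $\pi_{xy}\colon\Sigma\to\Gamma$ for each edge~$xy$ with $x\in X$ and $y\in Y$. A \emph{labeling}~$\lambda$ maps $X$ to~$\Sigma$ and $Y$ to~$\Gamma$. It \emph{satisfies} the edge~$xy$ if $\pi_{xy}(\lambda(x))=\lambda(y)$.

\begin{theorem}[\cite{ALMSS98,Raz98}]\label{thm:lc}
For every $\delta>0$, there are alphabets $\Sigma$ and $\Gamma$ for which it is NP-hard to distinguish \textsc{Label Cover} instances in which some labeling satisfies all edges from instances in which every labeling satisfies at most a $\delta$-fraction of the edges.
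\end{theorem}

For every $x\in X$, we build gaps that are nested $k$ levels deep. Each of them carries a set $A\subseteq\Sigma$, and dropping it is meant to claim that $\lambda(x)\in A$. Whenever the sets of $k$ nested gaps cover~$\Sigma$, one of these gaps has to be dropped. Truthful claims never involve two disjoint sets. Our key lemma says that every feasible way of making claims involves $k$ sets on one level that are disjoint outside a short list of labels. This is the source of the factor~$k$, and the short list provides the candidates for~$\lambda(x)$. The proof is a discrete moving-knife procedure in the spirit of Dubins and Spanier~\cite{DS61}.

We call sets $Z_1,\ldots,Z_k$ \emph{disjoint outside}~$D$ if $(Z_j\cap Z_{j'})\subseteq D$ for all $j\ne j'$. The sets need not be distinct.

\begin{lemma}\label{lem:knife}
Let $k\ge2$, let $\Sigma$ be a nonempty finite set, and let $\F_1,\ldots,\F_k\subseteq2^\Sigma$. Suppose that for every partition $(A_1,\ldots,A_k)$ of~$\Sigma$ into possibly empty parts, there is an~$i$ with $A_i\in\F_i$. Then there are an index $i\in[k]$, a set $D\subseteq\Sigma$ with $1\le|D|\le k-1$, and sets $Z_1,\ldots,Z_k\in\F_i$ that are disjoint outside~$D$.
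\end{lemma}
\begin{proof}
We may allow $D=\emptyset$, since an arbitrary element can be added afterwards. If some $\F_i$ contains~$\emptyset$, then we take $Z_1=\dots=Z_k=\emptyset$. So assume that none does.

Start with $R\coloneqq\Sigma$, $I\coloneqq[k]$, and $D\coloneqq\emptyset$, and perform the rounds $j=1,\ldots,k-1$. In round~$j$, choose an inclusion-maximal set $Q_j\subseteq R$ subject to the condition that $Q_j\notin\F_i$ for some $i\in I$. The empty set meets the condition, so $Q_j$ exists. Assign $Q_j$ to such an index~$i$ and remove $i$ from~$I$. If $Q_j=R$, then stop. Otherwise, pick $a_j\in R\setminus Q_j$, add $a_j$ to~$D$, and remove $Q_j\cup\{a_j\}$ from~$R$. By maximality, $Q_j\cup\{a_j\}\in\F_{i'}$ for every index~$i'$ that remains in~$I$.

In the end, $|D|\le k-1$ and $I$ contains some index~$i$. No set assigned so far belongs to the family of its index.

If we stopped because $Q_j=R$, then assign $D$ to~$i$ and the empty set to all other indices in~$I$. This is a partition of~$\Sigma$, so the hypothesis forces $D\in\F_i$. We take $Z_1=\dots=Z_k=D$.

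Otherwise, $I=\{i\}$, and assigning $R\cup D$ to~$i$ completes a partition of~$\Sigma$. Hence, $R\cup D\in\F_i$. We take $Z_j\coloneqq Q_j\cup\{a_j\}$ for $j\in[k-1]$ and $Z_k\coloneqq R\cup D$.
\end{proof}

The next lemma contains the reduction. A single page collects $k$ claims from each of $d$ neighbors of a vertex $y\in Y$ whose lists contradict each other. Every claim is repeated $W$ times, so that the faults needed to get from one claim to the next are negligible. Decoding a labeling from the absence of many disjoint lists is a standard step, as for example in~\cite{Fei98,DGKR05}.

\begin{lemma}\label{lem:gap}
For all fixed $k\ge2$, $d\ge2$, and $W\ge kd$, it is NP-hard to distinguish sequences with $\OPT_k(\sigma)\le(d+k)W$ from sequences with $\OPT_k(\sigma)>kdW$.
\end{lemma}
\begin{proof}
We reduce from Theorem~\ref{thm:lc} with $\delta\coloneqq1/(k^3d)$.

\medskip\noindent\emph{Construction.}
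We grow a rooted tree for each $x\in X$, level by level. The roots form level~$0$. Let $i\in[k]$, and assume that level $i-1$ has been built. A \emph{test of level~$i$} is a tuple that consists of a vertex $y\in Y$ and, for each $h\in[d]$, of
\begin{compactitem}
\item a neighbor $x_h$ of $y$ and a set $D_h\subseteq\Sigma$, and
\item for each $j\in[k]$, a set $Z_{h,j}\subseteq\Sigma$ and a node $v_{h,j}$ of level $i-1$ in the tree of~$x_h$,
\end{compactitem}
such that the following two conditions hold:
\begin{compactenum}[(T1)]
\item The sets $\pi_{x_1y}(D_1),\ldots,\pi_{x_dy}(D_d)$ are pairwise disjoint.
\item For each $h\in[d]$, the sets $Z_{h,1},\ldots,Z_{h,k}$ are disjoint outside~$D_h$.
\end{compactenum}
Every test is a page. For every test~$p$ of level~$i$ and all $(h,j)\in[d]\times[k]$, we give $v_{h,j}$ a group of $W$ new children, called a \emph{run} of~$p$. Each child~$v$ in this run carries the set $A(v)\coloneqq Z_{h,j}$. These children form level~$i$.

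If level $i-1$ has $N$ nodes, then there are at most $|Y|\,(|X|\,2^{|\Sigma|})^{d}\,(N\,2^{|\Sigma|})^{kd}$ tests of level~$i$, and each creates $kdW$ nodes. Since $k$, $d$, $W$, and $|\Sigma|$ are constants, the trees can be built in polynomial time.

We now define a sequence $\seq(v)$ for each node~$v$. If $v$ has level~$k$, then $\seq(v)\coloneqq\fresh$ if the sets carried by the $k$ nonroot nodes on the path to~$v$ cover~$\Sigma$, and $\seq(v)$ is empty otherwise. If $v$ has a smaller level, then $\seq(v)$ is a concatenation with one part for each run among the children of~$v$. For a run $v_1,\ldots,v_W$ of the test~$p$, this part is
\[
p\;\seq(v_1)\;p\;\seq(v_2)\;p\;\cdots\;p\;\seq(v_W)\;p .
\]
Finally, $\sigma$ is the concatenation of the sequences of all roots.

The sequence of a node of level~$i$ requests no test of level~$i$ or less. Hence, for every nonroot node~$v$, the two requests around $\seq(v)$ form a gap, which contains exactly the time steps of~$\seq(v)$. We call it the \emph{node gap} of~$v$. Every test has $kdW$ node gaps and $kd-1$ other gaps, which connect its runs. A request to a test of level~$i$ lies in exactly $i-1\le k-1$ node gaps. The request~$\fresh$ at a node~$v$ of level~$k$ lies in exactly $k$ node gaps, namely those of the nonroot nodes on the path to~$v$.

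\medskip\noindent\emph{From a labeling to a schedule.}
Let $\lambda$ satisfy all edges. Let $K$ consist of the node gaps of those nodes~$v$ for which $\lambda(x)\notin A(v)$, where $v$ lies in the tree of~$x$. If a path ends in a request~$\fresh$, then its sets cover~$\Sigma$, so one of its node gaps is dropped. Thus, $K$ is $k$-feasible.

Consider a test~$p$. The run with index $(h,j)$ is dropped if and only if $\lambda(x_h)\in Z_{h,j}$. If $\lambda(x_h)\in D_h$, then $\lambda(y)\in\pi_{x_hy}(D_h)$, and by~(T1) this happens for at most one~$h$. For every other~$h$, at most one run is dropped by~(T2). So at most $k+d-1$ runs of~$p$ are dropped, and
\[
f_K(p)\le1+(kd-1)+(k+d-1)W\le(d+k)W .
\]
The pages~$\fresh$ have one fault each.

\medskip\noindent\emph{From a schedule to a labeling.}
Let $K$ be $k$-feasible with $f_K(p)\le kdW$ for all~$p$. Then every test has a kept node gap. For $x\in X$ and $i\in[k]$, let $\F^x_i$ be the family of all $A\subseteq\Sigma$ that have a \emph{witness}: a node of level $i-1$ in the tree of~$x$ that has no child which carries~$A$ and whose node gap is kept.

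These families satisfy the hypothesis of Lemma~\ref{lem:knife}. To see this, suppose that a partition $(A_1,\ldots,A_k)$ of~$\Sigma$ has $A_i\notin\F^x_i$ for all~$i$. Then every node of level $i-1$ in the tree of~$x$ has a child that carries~$A_i$ and whose node gap is kept. Descending from the root along such children, we reach a request~$\fresh$ that lies in $k$ kept gaps. This contradicts $k$-feasibility.

So, for each $x\in X$, Lemma~\ref{lem:knife} gives a level~$i_x$, a set~$D_x$ with $1\le|D_x|\le k-1$, and sets $Z^x_1,\ldots,Z^x_k\in\F^x_{i_x}$ that are disjoint outside~$D_x$. Let $v^x_j$ be a witness for~$Z^x_j$.

We claim that no $y\in Y$ has $d$ neighbors~$x$ with a common level $i_x=i$ and with pairwise disjoint sets $\pi_{xy}(D_x)$. Otherwise, $y$ and these neighbors, together with their sets $D_x$, $Z^x_j$ and their witnesses~$v^x_j$, form a test of level~$i$. Each run of this test consists of children of some $v^x_j$ that carry~$Z^x_j$. By the definition of a witness, all node gaps of the test are dropped, which is a contradiction.

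For $y\in Y$ and $i\in[k]$, choose a maximal set of neighbors~$x$ with $i_x=i$ whose sets $\pi_{xy}(D_x)$ are pairwise disjoint. By the claim, it has at most $d-1$ members. Let $L_y$ be the union of the sets $\pi_{xy}(D_x)$ over the chosen neighbors for all~$i$. Then $|L_y|\le k(d-1)(k-1)$. By maximality, $L_y$ intersects $\pi_{xy}(D_x)$ for every neighbor~$x$ of~$y$. Now pick $\lambda(x)\in D_x$ and $\lambda(y)\in L_y$ uniformly and independently, and label isolated vertices arbitrarily. Each edge is satisfied with probability at least
\[
\frac{1}{(k-1)\cdot k(d-1)(k-1)}>\delta .
\]
Hence, some labeling satisfies more than a $\delta$-fraction of the edges. By Observation~\ref{obs:gaps}, the two cases of Theorem~\ref{thm:lc} thus lead to the two cases of the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:apx}]
For the algorithm, take a variable $\xi_g\in[0,1]$ for each gap~$g$, and minimize $\ell$ subject to
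\[
\sum_{g\text{ contains }t}(1-\xi_g)\le k-1\quad\text{for all }t\in[\tau],
\qquad
1+\sum_{g\text{ gap of }p}\xi_g\le\ell\quad\text{for all }p\in P .
\]
By Observation~\ref{obs:gaps}, the optimum of this linear program is at most $\OPT_k(\sigma)$. Keep the gaps with $\xi_g<1/k$. If $k$ kept gaps contained the same time step, then they would contribute more than $k-1$ to its constraint. So the kept gaps form a $k$-feasible set~$K$, and $f_K(p)\le1+k(\ell-1)\le k\ell$ for all~$p$.

For the lower bound, let $d\coloneqq\lceil2k^2/\eps\rceil$ and $W\coloneqq\max\{kd,\lceil2c/\eps\rceil\}$. Then $(k-\eps/2)(d+k)\le kd$. If $\OPT_k(\sigma)\le(d+k)W$, then an algorithm with the stated guarantee returns a schedule of cost at most
\[
(k-\eps)(d+k)W+c\;\le\;kdW-\tfrac{\eps}{2}(d+k)W+c\;\le\;kdW .
\]
It would therefore distinguish the two cases of Lemma~\ref{lem:gap}.
\end{proof}

\begin{corollary}
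If $k$ is part of the input, then \MMP has no polynomial-time constant-factor approximation unless $\mathrm{P}=\mathrm{NP}$.
\end{corollary}

\section{Conclusion}

Offline paging loses its tractability as soon as faults are counted per page. Two cache slots suffice for NP-hardness and for W[1]-hardness in the number of pages, and for each fixed cache size~$k$, the approximation threshold is~$k$. Several questions remain.
\begin{compactitem}
\item What is the best approximation ratio in terms of the input length when $k$ is unbounded? The degree of the polynomial in Lemma~\ref{lem:gap} grows quickly with~$k$, so a more economical construction seems necessary.
\item Is the case $b=2$ polynomial-time solvable when $k$ is part of the input? Theorem~\ref{thm:dp} only places it in XP for the parameter~$k$.
\item Chiplunkar et al.~\cite{CHKV23} also consider the $\ell_q$-norm of the fault vector. How does the offline approximation threshold move from~$1$ for $q=1$ to~$k$ for $q=\infty$?
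\item Can Lemma~\ref{lem:knife} give tight lower bounds for other covering problems with a budget for each group of elements?
\end{compactitem}

\end{document}
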